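\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Twisting over arbitrary operads\\
and\\
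resolutions of Rota-Baxter type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent
{\footnotesize \textbf{MSC (2020)}: 18M70, 17B38, 16E40, 16S80.}\\
{\footnotesize \textbf{Keywords}: twisting, minimal models,
Rota-Baxter operators, Reynolds operators, Koszul complexes.}

\begin{abstract}
We extend Uchino's twisting formulas to homotopy algebras over any operad,
and we ask when the resulting Maurer-Cartan equation is a free resolution of
an operator identity. Among the identities given by two-dimensional commutative
algebras, we determine exactly those for which this holds over every operad.
The Reynolds identity is one of them. The Rota-Baxter identity is not: it fails
for a Koszul operad, whatever the weight. It does hold under a rewriting
condition, which gives minimal models for commutative, pre-Lie, Leibniz,
Zinbiel and Poisson Rota-Baxter algebras, along with the known associative
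and Lie ones.
\end{abstract}

\section{Introduction.}

Twisting originates in Drinfeld's work on quasi-Hopf algebras \cite{Dr}.
Uchino \cite{U} developed it for an associative algebra split into two
subspaces, $\A_1\oplus\A_2$. The product $\theta$ then has four components
$\phi_1,\mu_1,\mu_2,\phi_2$, and a linear map $H:\A_2\to\A_1$ transforms
$\theta$ into a new product $\theta^H$. The main theorem of that paper,
\cite[Theorem 4.5]{U}, computes the four components of $\theta^H$. The last is
$$
\phi_2^H=\phi_2+\{\mu_2,H\}+\frac12\{\{\mu_1,H\},H\}
+\frac16\{\{\{\phi_1,H\},H\},H\},
$$
and it vanishes when the graph of $H$ is a subalgebra. Rota-Baxter, modified
Rota-Baxter and Reynolds operators all solve an equation $\phi_2^H=0$.
In these examples the split algebra is $\A\ot E$, where $E$ is a
two-dimensional commutative algebra with a basis $e_1,e_2$.
\medskip\\
\indent
So twisting produces the identity that defines the operator. One would like it
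to produce as well the relations among the consequences of this identity, the
relations among those, and so on. In other words, it should give a free
resolution of the operad of algebras with such an operator.

Resolutions of this kind have been found one at a time. Dotsenko and Khoroshkin
\cite{DK2} computed the Quillen homology of the operads of commutative and
associative Rota-Baxter algebras. Wang and Zhou \cite{WZ} constructed the
minimal model in the associative case and asked for a general approach to
algebras with operators. The Lie case was settled recently by Chen, Wang and
Zhou \cite{CWZ}. Derivations of weight zero are treated over general operads in
\cite{DL}, and associative derivations of any weight in \cite{CGWZ}.
For many other operators an $L_\infty$-algebra of deformations is known, mostly
from higher derived brackets \cite{Vo}; see \cite{LST,DM,Y}. Such a
construction does not by itself show that one has a resolution.
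\medskip\\
\indent
Our purpose is to study the question for all operads $\Pp$ and all algebras
$E$ at once. Sections 2 and 3 set up the objects. In Section 4 we prove the
twisting formulas for homotopy $\Pp$-algebras and for cochains $H$ with
components of all arities (Theorem \ref{twist}). This step is formal.
In Section 5 the equation $\phi_2^H=0$ becomes the differential of a quasi-free
operad $\D_E$. It maps onto the operad $\Pp_E$ of $\Pp$-algebras with an
operator satisfying the identity given by $E$.

The best one could hope for is that $\D_E\to\Pp_E$ is always a
quasi-isomorphism. This is false, and our main result, Theorem \ref{main},
says exactly for which identities it is true. \emph{The map is a
quasi-isomorphism for every $\Pp$ if and only if either $e_1^n\notin\K e_1$
for all $n\ge2$, or $\K e_1$ is an ideal not containing $e_2^2$.}
Reynolds operators satisfy the first condition and derivations of any weight
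the second. Rota-Baxter operators satisfy neither, and extra homology appears
in arity $5$ for two-step nilpotent algebras.

We then prove that the map is a quasi-isomorphism for every unital $E$,
provided $\Pp$ has a ``one-sided'' quadratic rewriting system. This covers
associative, commutative, Lie, pre-Lie, Leibniz, Zinbiel and Poisson algebras.
For Rota-Baxter operators over quadratic monomial operads we obtain a necessary
and sufficient condition. The method is to regard the powers of the operator as
polynomial variables on the edges of a tree. Exactness then reduces to counting
the dimensions of certain subvarieties of a product of projective lines.

In Section 6 we write down the minimal models and derive a functional equation
for the dimensions of Rota-Baxter operads.

\section{Cochain calculus.}

The ground field $\K$ has characteristic zero, and gradings are homological.
We follow \cite{LV} for operads. The letter $\Pp$ denotes a symmetric operad
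in vector spaces with $\Pp(0)=0$ and $\Pp(1)=\K$. A bar over an operad or a
cooperad denotes its part of arity at least two.

\subsection{Convolution brackets.}

We fix a nonnegatively graded dg cooperad $\Q$, with $\Q(0)=0$ and $\Q(1)=\K$,
and a quasi-isomorphism $\Omega\Q\to\Pp$ from its cobar construction.
The adjoint map $\Q\to B\Pp$ to the bar construction is then a
quasi-isomorphism \cite[Section 6.6]{LV}. One may always take $\Q=B\Pp$.
If $\Pp$ is Koszul, one may take its Koszul dual cooperad, which has zero
differential.

Let $\Oo$ be a graded operad with a derivation $d$ of degree $-1$.
We do not yet require $d^2=0$. The space of cochains
$$
\g=\prod_{n\ge1}\Hom_{S_n}(\Q(n),\Oo(n))
$$
has a pre-Lie product $\star$, whose graded commutator we write $\{-,-\}$.
The map $\partial f=d\circ f-(-1)^{|f|}f\circ d_\Q$ is a derivation of $\star$,
and $\partial^2f=d^2\circ f$. For $\theta$ of degree $-1$ put
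$$
F(\theta)=\partial\theta+\tfrac12\{\theta,\theta\}.
$$
If $\Oo$ is the endomorphism operad of a complex, the solutions of
$F(\theta)=0$ that vanish in arity one are the homotopy $\Pp$-algebra
structures on it. For the Koszul dual of the associative operad, $\{-,-\}$
is the Gerstenhaber bracket.

We write $f\br{g_1,\dots,g_k}$ for the symmetric braces, which insert the $g_i$
into distinct inputs of $f$ in all possible ways (see \cite{DSV}).
The symbol $H^k$ in a brace stands for $k$ copies of $H$. For $|H|=0$,
\begin{align}
f\br{H^k}\star H&=f\br{H^{k+1}}+k\,f\br{H^{k-1},H\star H},\label{br1}\\
(f\star g)\star H&=f\star(g\star H)+f\br{g,H}.\label{br2}
\end{align}

\subsection{Levels.}

Suppose that the identity of $\Oo$ is a sum of two orthogonal idempotents which
are cycles of degree zero, as happens for $\End_{\A_1\oplus\A_2}$. Every
operation then splits into components whose inputs and output have type $1$ or
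type $2$. The \emph{level} of such a component is the number of its inputs of
type $1$, minus one if its output has type $1$. We write $f_{(w)}$ for the part
of $f$ of level $w$. Levels add under $\star$ and are preserved by $\partial$.
In arity $n$ they lie between $-1$ and $n$. The components
$\phi_1,\mu_1,\mu_2,\phi_2$ of \cite{U} have levels $2,1,0,-1$.

A cochain of level $-1$ has all its inputs of type $2$ and its output of
type $1$. This gives the following.

\begin{lemma}\label{vanish}
Let $H$ have level $-1$ and let $g$ have output of type $1$.
Then $H\star g=0$, and $H\br{f,g}=0$ for every $f$.
\end{lemma}

\section{Main objects.}

\subsection{Coefficient algebras.}

A \emph{coefficient algebra} is a two-dimensional commutative associative
algebra $E$, not necessarily unital, with a basis $e_1,e_2$. If $\A$ is a
$\Pp$-algebra, so is $\A\ot E=\A e_1\oplus\A e_2$. We call $R:\A\to\A$ an
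\emph{$E$-operator} if its graph $\{R(a)e_1+ae_2\}$ is a subalgebra.

\begin{definition}
The algebra $E$ is \textbf{non-resonant} if one of the following holds,
and \textbf{resonant} otherwise.
\begin{description}
\item[(N1)] $e_1^n\notin\K e_1$ for all $n\ge2$.
\item[(N2)] $\K e_1$ is an ideal and $e_2^2\notin\K e_1$.
\end{description}
\end{definition}

\begin{example}\label{exE}
We display each identity for a binary operation.
\begin{enumerate}
\item Let $e_1=1$ and $e_2^2=\lambda e_2+\kappa$. The identity is
$$R(a)R(b)+\kappa ab=R\big(R(a)b+aR(b)+\lambda ab\big).$$
We get Rota-Baxter operators of weight $\lambda$ for $\kappa=0$, and modified
ones for $\lambda=0$. This $E$ is resonant.
\item Let $E=\K[z]/(z^2)$, $e_1=1+\lambda z$ and $e_2=z$, with $\lambda\ne0$. Then
$$R(a)R(b)=R\big(R(a)b+aR(b)+\lambda R(a)R(b)\big).$$
These are Reynolds operators, the classical case being $\lambda=-1$.
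Condition (N1) holds.
\item Taking $e_2=1$ and $e_1^2=\lambda e_1$ gives derivations of weight $\lambda$.
Two orthogonal idempotents give endomorphisms. Condition (N2) holds for both.
\item Let $E=\K\times\K$, $e_1=(t,1)$ and $e_2=(1,0)$. Then
$$R(a)R(b)=R\big((t^2-t)R(a)R(b)+tR(a)b+t\,aR(b)+ab\big),$$
and $E$ is resonant exactly when $t$ is a root of unity.
\end{enumerate}
\end{example}

\begin{lemma}\label{classify}
Every coefficient algebra is of one of the following kinds.
\begin{description}
\item[(a)] $E$ has a unit. If $e_1$ is not invertible, (N2) holds. If it is
invertible, $E$ is resonant exactly when $e_1^m\in\K\cdot1$ for some $m\ge1$,
and otherwise (N1) holds.
\item[(b)] $E=\K u\oplus\K z$ with $u^2=u$ and $zE=0$. Write
$e_1=\alpha u+\beta z$. Then (N2) holds if $\alpha=0$, (N1) holds if
$\alpha\beta\neq0$, and $E$ is resonant if $\beta=0$.
\item[(c)] $E^3=0$, and $E$ is resonant.
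\end{description}
\end{lemma}
\begin{proof}
If $E$ is nilpotent, then $E^3=0$ by dimension. Otherwise it has a nonzero
idempotent $u$. If $u$ is not a unit element, $E$ is the product of $\K u$ and a
one-dimensional algebra, so $E$ is either $\K\times\K$ or as in (b).
In (a), a non-invertible $e_1$ generates a proper ideal, which must be $\K e_1$,
and the quotient is unital. The other assertions are read off from the definition.
\end{proof}

\subsection{Rings attached to trees.}

Put $\xi(x)=xe_1+e_2$, and normalize the determinant on $E$ by
$\det(e_1,e_2)=1$. Define
$$
f_n(x_1,\dots,x_n;y)=\det\big(\xi(x_1)\cdots\xi(x_n),\ \xi(y)\big).
$$
It has degree at most one in each variable. Taking the coefficient of a
variable amounts to replacing the corresponding $\xi$ by $e_1$.

Let $x_i$ act on an $n$-ary operation by composing with $R$ at the $i$-th input,
and let $y$ act by composing with $R$ at the output. Then $R$ is an $E$-operator
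if and only if $f_n\cdot p=0$ for all $p\in\Pp(n)$, $n\ge2$. We denote by
$\Pp_E$ the operad obtained from $\Pp$ by adjoining $R$ subject to these
relations. The same definition applies to dg operads, with $dR=0$.

Our trees are rooted, their leaves are numbered, and every vertex has at least
two inputs. The \emph{legs} are the leaves and the root edge. The other edges
are \emph{inner}, and they form the set $\In(T)$. For $S\subset\In(T)$, the
tree $T/S$ is obtained by contracting $S$. For an $S_n$-module collection $W$,
we write $W(T)$ for the space of decorations of the vertices of $T$ by $W$.

Attach a variable $x_\ep$ to every edge, legs included. For a vertex $v$ with
$n$ inputs, let $f_v$ be $f_n$ in the variables of the edges at $v$. Put
$$
O(T)=\K[x_\ep]/(f_v:\ v\text{ a vertex of }T).
$$

\begin{lemma}\label{resultant}
Let $\ep$ be the output of $w$ and an input of $v$, and write
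$f_v=ax_\ep+b$ and $f_w=a'x_\ep+b'$. The merged vertex of $T/\ep$ has the
polynomial $ab'-a'b=af_w-a'f_v$.
\end{lemma}
\begin{proof}
The product of the inputs of $w$ is $b'e_1-a'e_2$. Substitute it for
$\xi(x_\ep)$ in $f_v$, where $e_1$ contributes $a$ and $e_2$ contributes $b$.
\end{proof}

Hence the inclusions of polynomial rings induce maps $O(T/S)\to O(T)$. The lemma
also shows that it suffices to impose the relations of $\Pp_E$ on generators.
So for the free operad $\mathcal F(W)$ on generators of arity at least two,
\begin{equation}\label{free}
\mathcal F(W)_E=\bigoplus_T W(T)\ot O(T).
\end{equation}

\subsection{One-sided operads.}

We use shuffle tree monomials \cite{DK1} in a finite basis of generators of
$\Pp$. A \emph{quadratic rewriting system} consists of a set of two-vertex
monomials, called \emph{leading}, and of rules valid in $\Pp$ that express each
of them through other two-vertex monomials. An inner edge of a monomial $\tau$
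is called leading if its two ends form a leading monomial. The set of these
edges is denoted by $Z(\tau)$. We require:
\begin{description}
\item[(R1)] there is no infinite sequence of monomials each of which occurs in
the result of applying a rule to the previous one;
\item[(R2)] the \emph{normal} monomials, those with $Z(\tau)=\emptyset$, form a
basis of $\Pp$.
\end{description}
A quadratic Gr\"obner basis is an example. Under (R1) the normal monomials span
$\Pp$, so (R2) can be checked by counting them.

\begin{definition}
The operad $\Pp$ is \textbf{one-sided} if it has a quadratic rewriting system in
which every generator has a distinguished input where no leading edge can enter.
\end{definition}

This includes quadratic Gr\"obner bases whose leading terms are left combs,
a hypothesis used by Khoroshkin \cite{Kh} for enveloping algebras.

\begin{proposition}\label{examples}
The operads of associative, Leibniz, Zinbiel, commutative, Lie, Poisson and
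pre-Lie algebras are one-sided.
\end{proposition}
\begin{proof}
For the first three, rewrite $u(vw)$ respectively as
$$
(uv)w,\qquad (uv)w-(uw)v,\qquad (uv)w+(vu)w .
$$
The input carrying the left factor is distinguished. There are $n!$ normal
monomials in arity $n$, which is the dimension of each operad. The first two
rules lower the sum, over all vertices, of the number of leaves in the right
factor. For the third, consider the path from the root through right factors.
A step either shortens this path or takes place inside one of the branches
attached to it. So (R1) follows by induction on the arity.

For Poisson algebras, let $u$ contain the smallest leaf of $u,v,w$, and use
\begin{align*}
(uv)w&\to u(vw), & [u,v]w&\to[uw,v]+u[v,w],\\
[u,vw]&\to[uv,w]+[uw,v], & [u,[v,w]]&\to[[u,v],w]-[[u,w],v].
\end{align*}
The distinguished inputs are the second for the product and the first for the
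bracket. Consider the path from the root to the smallest leaf. Let $l$ be its
length, $r$ the number of brackets on it, and $p$ the number of leaves in the
branches attached at these brackets. Let $s$ count the pairs of a product and a
bracket on the path with the product nearer the root. A step inside a branch
preserves $(p,-r,s,l)$, and every other step lowers it lexicographically.
So (R1) again follows by induction. A normal monomial of arity $n$ is either
the product of the smallest leaf with a normal monomial, or the bracket of a
normal monomial with one of the other $n-1$ leaves. There are therefore $n!$ of
them, as required. The first rule alone treats commutative algebras, with one
normal monomial in each arity. The last alone treats Lie algebras, with $(n-1)!$.

For right pre-Lie algebras put $\alpha(u,v)=uv$ and $\beta(u,v)=vu$. In the
path-lexicographic order of \cite{DK1} with $\alpha>\beta$, the three relations
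have the leading terms
$$
\alpha(\alpha(1,2),3),\qquad\alpha(\beta(1,2),3),\qquad\alpha(\beta(1,3),2),
$$
so second inputs are distinguished. In a normal monomial, the path from the
smallest leaf to the root meets first some $\alpha$'s, whose branches come in a
prescribed order, and then some $\beta$'s, whose branches come in any order.
The exponential generating series thus satisfies $p'=e^p/(1-p)$. This gives
$n^{n-1}$ monomials, which is the dimension of the operad \cite{CL}.
\end{proof}

\section{Twisting by a cochain.}

Let $\theta\in\g$ have degree $-1$, and let $H\in\g$ have degree $0$ and level
$-1$. Both may have components in all arities. The operator $X_H=\{-,H\}$ is a
derivation of the bracket. It lowers the level and does not lower the arity, so
$\exp(X_H)$ is a well-defined automorphism of the Lie algebra $\g$.

\begin{definition}
The \textbf{twisting} of $\theta$ by $H$ is $\theta^H=\exp(X_H)\theta+\partial H$.
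\end{definition}

\begin{theorem}\label{twist}
Put $\theta_H=\sum_{k\ge0}\frac1{k!}\theta\br{H^k}$. Then
\begin{align}
\theta^H&=\theta_H-H\star\theta_H+\partial H,\label{tw1}\\
\theta^H_{(w)}&=\sum_{k\ge0}\frac1{k!}X_H^k\,\theta_{(w+k)}
+\delta_{w,-1}\,\partial H,\label{tw2}\\
F(\theta^H)&=\exp(X_H)F(\theta)+\partial^2H.\label{tw3}
\end{align}
\end{theorem}
\begin{proof}
By (\ref{br1}), (\ref{br2}) and Lemma \ref{vanish}, for every $f$ we have
$$
X_H\big(\theta\br{H^k}\big)=\theta\br{H^{k+1}}-H\star\theta\br{H^k},\qquad
X_H(H\star f)=H\star(f\star H).
$$
By induction, $X_H^k\theta=\theta\br{H^k}-kH\star\theta\br{H^{k-1}}$.
Summing gives (\ref{tw1}), and sorting by levels gives (\ref{tw2}).

Write $\sigma=\exp(X_H)$. We have $\partial X_H=X_H\partial-\{\partial H,-\}$.
The last operator commutes with $X_H$, since $\{\partial H,H\}=0$. Hence
$\partial\sigma\theta=\sigma\partial\theta-\{\partial H,\sigma\theta\}$.
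As $\{\partial H,\partial H\}=0$, we also have
$\frac12\{\theta^H,\theta^H\}=\frac12\sigma\{\theta,\theta\}
+\{\partial H,\sigma\theta\}$. These two equalities give (\ref{tw3}).
\end{proof}

\noindent\textbf{Remark.}
For an associative product $\theta$ and a linear map $H$, formula (\ref{tw2})
with $w=2,1,0,-1$ is \cite[Theorem 4.5]{U}. The general formulas are an instance
of the gauge action in a pre-Lie algebra; compare \cite{DSV,Vo}.

\section{Maurer-Cartan equations.}

\subsection{The universal solution.}

Let $\D_E=\D_E(\Q)$ be the free graded operad on $s^{-1}\bar\Q\oplus\Q$. The
inclusions of the two summands are cochains $\mu$ of degree $-1$ and $h$ of
degree $0$. Write $\mu_n$ for the part of $\mu$ of arity $n$, and $R$ for the
generator $h(1)$ of arity one. Define cochains $\Phi_1,\Phi_2$ by
$$
\Phi_1e_1+\Phi_2e_2=\sum_{n\ge2}\sum_{k=0}^n\frac1{k!}\,
\mu_n\br{h^k}\;e_1^ke_2^{n-k}.
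$$
Let $d$ be the derivation of $\D_E$ determined by
\begin{equation}\label{diff}
\partial\mu=-\mu\star\mu,\qquad \partial h=h\star\Phi_2-\Phi_1 .
\end{equation}

\begin{lemma}
We have $d^2=0$.
\end{lemma}
\begin{proof}
On $\mu$ this is the cobar differential. For $h$, take
$\Oo(n)=\D_E(n)\ot\End_E(n)$, with the splitting $E=\K e_1\oplus\K e_2$.
Let $\theta$ be $\mu$ tensored with the iterated products of $E$, so that
$F(\theta)=0$. Let $H$ be $h$ tensored with the maps that send $e_2^{\ot n}$ to
$e_1$ and the other basis tensors to zero. By (\ref{tw1}), the second equation
of (\ref{diff}) says that $\theta^H_{(-1)}=0$. The level $-1$ part of
(\ref{tw3}) now reads
$$
\partial^2H=\partial\theta^H_{(-1)}+\{\theta^H_{(-1)},\theta^H_{(0)}\}=0.\qedhere
$$
\end{proof}

Thus an algebra over $\D_E$ is a homotopy $\Pp$-algebra $\A$ together with a
solution $H$ of the Maurer-Cartan equation $\theta^H_{(-1)}=0$ on $\A\ot E$.
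We have $dR=0$, and for $c\in\Q(n)$ with $n\ge2$,
\begin{equation}\label{lead}
d\,h(c)=h(d_\Q c)-f_n\cdot\mu(c)+\cdots.
\end{equation}
Each omitted term contains at least two generators of arity $\ge2$, and one of
them is a value of $h$. Killing $h(\bar\Q)$ therefore gives morphisms of dg operads
$$
\rho:\ \D_E\longrightarrow(\Omega\Q)_E\longrightarrow\Pp_E .
$$
Let $\Nil_r$ be the operad of one symmetric $r$-ary operation all of whose
composites vanish. It is Koszul, being quadratic with zero bar differential.

\begin{theorem}\label{main}
Let $E$ be a coefficient algebra.
\begin{description}
\item[1.] If $E$ is non-resonant, then $\rho$ is a quasi-isomorphism for every
operad $\Pp$.
\item[2.] If $E$ is resonant, then $H_1(\D_E)\ne0$ for some $\Pp=\Nil_r$.
If $e_1=1$, this happens for $r=2$ in arity $5$, while in arities at most $4$
the map $\rho$ is a quasi-isomorphism for every $\Pp$.
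\item[3.] If $E$ has a unit and $\Pp$ is one-sided, then $\rho$ is a
quasi-isomorphism.
\item[4.] Let $e_1=1$. Let $\Pp$ come from a nonsymmetric operad with finitely
many generators and relations of the form $\alpha\circ_i\beta=0$ between
generators. Then $\rho$ is a quasi-isomorphism if and only if, for every
generator $\alpha$, either some input $i$ occurs in no relation
$\alpha\circ_i\beta=0$, or there is no relation $\beta\circ_j\alpha=0$.
\end{description}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Reduction to trees.}

For $Z\subset\In(T)$, let $C(T,Z)$ be the total complex of the commutative cube
formed by the rings $O(T/S)$, $S\subset Z$. The term $O(T/S)$ lies in degree
$|S|$, and the differential removes one edge from $S$.

Put $\B=(\Omega B\Pp)_E$. By (\ref{free}),
\begin{equation}\label{B}
\B=\bigoplus_T\ \bigoplus_{S\subset\In(T)}\bar\Pp(T)\ot O(T/S),
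\end{equation}
where $S$ is the set of edges internal to the bar construction. The cobar part
of the differential is that of $C(T,\In(T))$. The bar part contracts an edge of
$S$ in $T$ and composes in $\Pp$. Since $\Pp$ is the quotient of
$(\Omega B\Pp)_0$ by the boundaries, $H_0(\B)=\Pp_E$.

Let $\Kos(T)$ be the Koszul complex of the polynomials $f_v$ over $\K[x_\ep]$.

\begin{lemma}\label{reduce}
The map $\D_E(\Q)\to\D_E(B\Pp)$ is a quasi-isomorphism. If every $\Kos(T)$ is
exact in positive degrees, so is the map $\D_E(B\Pp)\to\B$.
\end{lemma}
\begin{proof}
A monomial of $\D_E(\Q)$ is a tree with a value of $\mu$ or $h$ at each vertex
and a power of $R$ on each edge. Filter by the number of vertices, which is
bounded in each arity. By (\ref{lead}), the associated graded complex is
$\bigoplus_T(s^{-1}\bar\Q)(T)\ot\Kos(T)$. The corresponding graded complex of
$(\Omega\Q)_E$ is $\bigoplus_T(s^{-1}\bar\Q)(T)\ot O(T)$. Both claims follow from
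the K\"unneth formula.
\end{proof}

\subsection{Admissible pairs.}

For $Z\subset\In(T)$, let $f_v^Z$ be the coefficient in $f_v$ of the product of
the variables $x_\ep$ with $\ep\in Z$ incident to $v$. Put
$$
O^Z(T)=\K[x_\ep:\ep\notin Z]/(f_v^Z:\ v\text{ a vertex of }T).
$$
Geometrically, the edges of $Z$ are placed at infinity.

\begin{definition}
The pair $(T,Z)$ is \textbf{admissible} in each of the following cases.
\begin{description}
\item[(i)] $E$ is non-resonant.
\item[(ii)] $E$ has a unit, and every component left by cutting the edges of $Z$
contains a leg of $T$.
\item[(iii)] $e_1=1$, and every vertex has an edge outside $Z$.
\end{description}
\end{definition}

Each condition passes from $(T,Z)$ to $(T/S,Z')$ when $S$ and $Z'$ are disjoint
subsets of $Z$.

\begin{lemma}\label{regular}
Let $(T,Z)$ be admissible. Then the $f_v^Z$ form a regular sequence, in any
order, locally at every prime containing them. In particular their Koszul
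complex is exact in positive degrees.
\end{lemma}
\begin{proof}
Polynomial rings are Cohen-Macaulay. So it is enough to show that, over an
algebraic closure, the common zero set is empty or has codimension at least the
number $\nu$ of vertices. We go through the cases of Lemma \ref{classify}.

Suppose (N2) holds, and write $e_2^2\equiv ce_2$ modulo $e_1$, with $c\neq0$.
The coefficient of $y$ in $f_n$ is $-c^{n-1}$. If $Z=\emptyset$, the equations
express the $\nu$ outputs in terms of the leaves. Otherwise some vertex has its
output in $Z$ and no input in $Z$. Its polynomial $f_v^Z$ is a nonzero constant.

Suppose $E$ is as in (b), with $\alpha\beta\ne0$. Up to a nonzero constant,
$f_n=b(y)\prod_ia(x_i)$, where $a$ and $b$ are the coordinates of $\xi$ in the
basis $u,z$. They have degree exactly one and different roots. At a common zero,
each vertex has an edge outside $Z$ at which its factor vanishes. Two vertices
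cannot use the same edge, since it is an input of one and the output of the
other. So the codimension is at least $\nu$.

It remains to treat a unital $E$ with $e_1$ invertible. Give the edge $\ep$ the
point $[\xi(x_\ep)]$ of the projective line $\mathbb P(E)$ if $\ep\notin Z$, and
the point $[e_1]$ if $\ep\in Z$. The equation $f_v^Z=0$ says that the product of
the inputs of $v$ is a multiple of its output. The classes of invertible elements
form a one-dimensional group $G\subset\mathbb P(E)$ with finite complement.
Stratify the zero set by the set $D$ of edges whose points lie outside $G$,
and fix a nonempty stratum. Note that $D\cap Z=\emptyset$.

No vertex meets exactly one edge of $D$, because a nonzero non-invertible
element times an invertible one is again nonzero and non-invertible. An edge has
at most two ends, so at most $|D|$ vertices meet $D$. The $|D|$ variables of
these edges take only finitely many values.

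At every other vertex the equation is an equation in $G$, and it determines any
one edge from the others. Let $\Gamma$ be a maximal set of such vertices
connected by edges outside $Z$. We claim that some edge outside $Z$ has exactly
one end in $\Gamma$. If not, $\Gamma$ is a component without legs of the tree cut
along $Z$. This is excluded in case (ii). Combining the equations of $\Gamma$
gives $[e_1]^n=[e_1]$, where $n\ge2$ is the number of inputs of $\Gamma$. This is
excluded in case (i). In case (iii), $\Gamma$ has at least two vertices, and an
extremal one has exactly one edge outside $Z$. That edge must then carry
$[1]=[e_1]$, which is not of the form $[\xi(x)]$. The claim follows.

Orient $\Gamma$ towards the edge given by the claim. Its equations then
successively determine $|\Gamma|$ variables. These are not in $D$ and do not
occur in the equations of any other such set. Hence the stratum has codimension
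at least $|D|+\sum_\Gamma|\Gamma|\ge\nu$.
\end{proof}

Put $M(T,Z)=H_0\,C(T,Z)$. It is the quotient of $\K[x_\ep]$ by the ideal $(f_v)$
and by the polynomials that omit some variable of $Z$. We filter it by the total
degree in the variables of $Z$. Let $I_Z$ be the span of the monomials in these
variables that are divisible by each of them.

\begin{lemma}\label{graded}
If $(T,Z)$ is admissible, the identity on polynomials induces an isomorphism
$O^Z(T)\ot I_Z\cong\gr\,M(T,Z)$.
\end{lemma}
\begin{proof}
Invert the variables of $Z$ in $\Kos(T)$. The result has a basis $x^ah_U$, where
$U$ is a set of vertices and $h_U$ is the product of their Koszul generators.
For $\ep\in Z$ put
$$
\delta_\ep(x^ah_U)=a_\ep+\#\{\text{ends of $\ep$ in $U$}\}.
$$
The differential does not increase any $\delta_\ep$. So the basis elements with
some $\delta_\ep\le0$ span a subcomplex. Let $L$ be the quotient.

The space $L_0$ is spanned by the monomials divisible by all variables of $Z$.
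The space $L_1$ is spanned by the $x^ah_v$ with $a_\ep\ge0$ for the edges of $Z$
at $v$, and $a_\ep\ge1$ for the other edges of $Z$. Any other polynomial monomial
times $f_v$ is already zero in $L_0$. Hence $H_0(L)=M(T,Z)$.

Filter $L$ by $\sum_\ep\delta_\ep$. Then $\gr\,L$ is the Koszul complex of the
$f_v^Z$ tensored with $I_Z$, the exponents in $I_Z$ being the $\delta_\ep$.
By Lemma \ref{regular}, $H_1(\gr\,L)=0$. It follows that a boundary in $L_0$ is the
boundary of an element of no higher filtration. Therefore
$\gr\,H_0(L)=H_0(\gr\,L)=O^Z(T)\ot I_Z$.
\end{proof}

\begin{proposition}\label{cube}
If $(T,Z)$ is admissible, then $C(T,Z)$ is exact in positive degrees.
\end{proposition}
\begin{proof}
We use induction on $|Z|$, the case $Z=\emptyset$ being trivial. Choose
$\ep\in Z$, with ends $v,w$ as in Lemma \ref{resultant}, and put
$Z'=Z\setminus\{\ep\}$. The complex $C(T,Z)$ is the cone of
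$C(T/\ep,Z')\to C(T,Z')$. By induction, it suffices to show that
$M(T/\ep,Z')\to M(T,Z')$ is injective. By Lemma \ref{graded}, it suffices to show
that $O^{Z'}(T/\ep)\to O^{Z'}(T)$ is injective.

Put $x=x_\ep$ and $\Lambda=\K[x_\eta:\eta\notin Z]/(f_u^Z:u\ne v,w)$. Write
$$
f=f_v^{Z'}=ax+b,\qquad f'=f_w^{Z'}=a'x+b',
$$
so that $a=f_v^Z$ and $a'=f_w^Z$. No edge of $Z'$ meets both $v$ and $w$. So we
may take coefficients in Lemma \ref{resultant}, and our map becomes
\begin{equation}\label{oneedge}
\Lambda/(ab'-a'b)\longrightarrow\Lambda[x]/(f,f').
\end{equation}
At each prime of $\Lambda$, either one of $a,a'$ is a unit or they form a regular
sequence, by Lemma \ref{regular}. Hence every solution of $pa+p'a'=0$ in
$\Lambda$ is a multiple of $(a',-a)$.

Let $r\in\Lambda$ be equal to $pf+p'f'$, where $p,p'\in\Lambda[x]$ have degree at
most $N$. The coefficient of $x^{N+1}$ vanishes, so the coefficients of $x^N$ in
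$(p,p')$ are $t(a',-a)$ for some $t\in\Lambda$. If $N\geq1$, subtracting
$tx^{N-1}(f',-f)$ from $(p,p')$ lowers $N$ and does not change $r$. If $N=0$, then
$r=t(a'b-ab')$. So (\ref{oneedge}) is injective.
\end{proof}

\subsection{The non-resonant and one-sided cases.}

If $E$ is non-resonant or unital, then $(T,\emptyset)$ is admissible. By Lemmas
\ref{regular} and \ref{reduce}, $\D_E$ then has the same homology as $\B$, and we
have to show that $\B$ is exact in positive degrees.

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Filter (\ref{B}) by the number of vertices of $T$. The associated graded complex
is $\bigoplus_T\bar\Pp(T)\ot C(T,\In(T))$. All pairs are admissible, so
Proposition \ref{cube} applies.
\end{proof}

The next lemma adapts the filtration used in the Poincar\'e-Birkhoff-Witt
criterion for Koszul operads \cite{Ho,DK1}.

\begin{lemma}\label{monomial}
Let $\Pp$ have a quadratic rewriting system. In each arity, $\B$ has a finite
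filtration whose quotients are indexed by the monomials $\tau$ and are
quasi-isomorphic to $C(\tau,Z(\tau))$. If all rules have right-hand side zero,
$\B$ is the direct sum of these quotients.
\end{lemma}
\begin{proof}
By (R2), a basis element of $\bar\Pp(T)$ is a choice of a normal monomial at each
vertex. Grafting these gives a monomial $\tau$ and a set $J$ of non-leading inner
edges with $T=\tau/J$. Hence $\B$ is the sum of the spaces $O(\tau/(J\cup S))$,
where $J$ and $S$ are disjoint sets of inner edges and $J\cap Z(\tau)=\emptyset$.

By (R1), the monomials of a given arity can be totally ordered so that rewriting
lowers them. The cobar differential preserves $\tau$. The bar differential at
$\ep\in S$ moves $\ep$ into $J$ if $\ep$ is not leading. If $\ep$ is leading, it
produces only smaller monomials, and it is zero when all right-hand sides vanish.
This gives the filtration and the last assertion.

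In the quotient indexed by $\tau$, the terms with $J=\emptyset$ and
$S\subset Z(\tau)$ form the subcomplex $C(\tau,Z(\tau))$. Filter the rest by
$|J\cup S|$. The associated graded complex splits according to the set $J\cup S$,
which contains a non-leading edge. Moving that edge from $S$ to $J$ exhibits
each summand as the cone of an isomorphism. So the rest is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
From any vertex of $\tau$, the path through distinguished inputs reaches a leaf
without meeting $Z(\tau)$. So $(\tau,Z(\tau))$ satisfies (ii). Apply Lemma
\ref{monomial} and Proposition \ref{cube}.
\end{proof}

\subsection{The resonant cases.}

An \emph{$r$-star} is a tree with a central vertex having $r$ inputs, whose inner
edges are exactly the $r+1$ edges at that vertex.

\begin{lemma}\label{star}
Let $E$ have a unit, and let $e_1^{r-1}=\gamma\cdot1$ with $\gamma\ne0$ and
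$r\ge2$. If $T$ is an $r$-star, then $H_1\,C(T,\In(T))\ne0$.
\end{lemma}
\begin{proof}
Let $v$ be the center and $\ep$ one of its inputs. Put $Z=\In(T)$ and
$Z'=Z\setminus\{\ep\}$. The pairs $(T,Z')$ and $(T/\ep,Z')$ satisfy (ii). By the
cone description in Proposition \ref{cube}, the group in question is the kernel
of $M(T/\ep,Z')\to M(T,Z')$. We have
$$
f_v^{Z'}=\det\big(e_1^{r-1}\xi(x_\ep),e_1\big)=-\gamma,
$$
so $M(T,Z')=0$ by Lemma \ref{graded}. In (\ref{oneedge}) we have $a=0$ and
$b=-\gamma$. Thus $O^{Z'}(T/\ep)$ is the polynomial ring on the legs modulo the
$f_u^Z$ with $u\ne v$. These polynomials involve disjoint sets of variables.

Each of them has a zero over an algebraic closure. Indeed, $u$ has at least two
legs. Give all but one of them values in $G\setminus\{[e_1]\}$. The equation in
$G$ determines the last value, which differs from $[e_1]$ for a general choice.
Hence $O^{Z'}(T/\ep)\neq0$, and so $M(T/\ep,Z')\ne0$.
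\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
For $\Pp=\Nil_r$ the bar differential vanishes. So $\B$ is the direct sum of the
complexes $C(T,\In(T))$ over the trees all of whose vertices have $r$ inputs.
We use Lemma \ref{classify}.

In case (a), $e_1$ is invertible and $e_1^m$ is a scalar for some $m\ge1$.
Take $r=m+1$ and apply Lemma \ref{star}. If $e_1=1$, then $r=2$, and the binary
$2$-star has five leaves. For any tree, a component without legs is bounded by at
least three cut edges, and at least two legs lie beyond each of them. So in
arities at most $4$ every pair satisfies (ii), and the proof of part 1 applies.

In case (b) with $\beta=0$, we have $f_n=c\prod_ia(x_i)$, where $c\neq0$ and $a$
has degree one. The $f_v$ are nonconstant and involve disjoint sets of variables,
so Lemma \ref{reduce} applies. Take $r=2$, and let $T$ have two vertices, the
upper one carrying the leaves $1$ and $2$. Then $a(x_1)a(x_2)$ is a nonzero
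element of the kernel of $O(T/\ep)\to O(T)$. So $H_1(\B)\ne0$.

In case (c) we have $f_3=0$. Take $r=3$ and $\Q=B\Pp$. Then $\D_E(3)$ has zero
differential, and it contains a generator $h(c)$ of degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 4]
The relations form a rewriting system with zero right-hand sides. By Lemma
\ref{monomial}, the homology of $\B$ is the direct sum of the homologies of the
$C(\tau,Z(\tau))$. If the stated condition holds, every pair $(\tau,Z(\tau))$
satisfies (iii), and Proposition \ref{cube} applies. If it fails for $\alpha$,
there is a star with center $\alpha$ all of whose inner edges are leading, and
Lemma \ref{star} applies.
\end{proof}

\noindent\textbf{Remark.}
The choice of $\Nil_2$ was suggested by Vallette's example \cite{Va} of a
non-Koszul Manin product, which is built from a nilpotent operad and the pre-Lie
operad. For resonant $E$, we have no criterion on a general operad $\Pp$ that is
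both necessary and sufficient. For instance, we have not decided the case of
Rota-Baxter permutative algebras. Relative operators, and systems of several
operators such as those of \cite{QWZ}, are not covered by Theorem \ref{main}.

\section{Application.}

Let $\Pp$ be Koszul, and let $\Q$ be its Koszul dual cooperad. If
$e_2^2\in\K e_2$, then $f_n$ has no constant term. By (\ref{lead}), the
differential of $\D_E$ is then decomposable. Moreover, the differential of each
generator involves only earlier ones, if we order the generators by arity and put
$\mu$ before $h$ in each arity. So $\D_E$ is the minimal model of $\Pp_E$ whenever
$\rho$ is a quasi-isomorphism. One-sided operads are Koszul, by the proof of
Lemma \ref{monomial} applied to $B\Pp$ alone; for the operads of Proposition
\ref{examples} this is classical. Computing $e_1^ke_2^{n-k}$ in Example \ref{exE}
gives the following.

\begin{corollary}
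For every Koszul operad $\Pp$ and every $\lambda\neq0$, the minimal model of the
operad of Reynolds $\Pp$-algebras is given by $\partial\mu=-\mu\star\mu$ and
$$
\partial h=\sum_{n\ge2}\left(
\frac{h\star\mu_n\br{h^{n-1}}}{(n-1)!}
+(n-1)\lambda\,\frac{h\star\mu_n\br{h^n}}{n!}
-\frac{\mu_n\br{h^n}}{n!}\right).
$$
For each operad of Proposition \ref{examples} and every $\lambda$, the minimal
model of the operad of Rota-Baxter $\Pp$-algebras of weight $\lambda$ is given by
$\partial\mu=-\mu\star\mu$ and
$$
\partial h=\sum_{n\ge2}\left(
\sum_{k=0}^{n-1}\lambda^{n-k-1}\,\frac{h\star\mu_n\br{h^k}}{k!}
-\frac{\mu_n\br{h^n}}{n!}\right).
$$
\end{corollary}

The associative and Lie cases of the second statement are the theorems of
\cite{WZ} and \cite{CWZ}.
\medskip\\
\indent
For Rota-Baxter operators of weight zero, $\Pp_E$ is graded by the number of
occurrences of $R$. Put
$$
p(t)=\sum_n\dim\Pp(n)\frac{t^n}{n!},\qquad
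\Psi(t,q)=\sum_{n,k}\dim\Pp_E(n)_k\;q^k\frac{t^n}{n!},
$$
and let $g$ be the inverse of $p$ for composition.

\begin{proposition}
If $\Pp$ is one-sided, then $g(\Psi)-g(q\Psi)=t$.
\end{proposition}
\begin{proof}
Take $\Q=B\Pp$. Give $\mu$ the weight $0$, and give the part of $h$ of arity $n$
the weight $n$. For $\lambda=0$ the differential preserves weights, and $\D_E$ is
finite-dimensional in each arity and weight. By Theorem \ref{main}, its series of
Euler characteristics is $\Psi$.

The series $Y$ of a free operad satisfies $Y=t+W(Y)$, where $W$ is the series of
its generators. Applied to $\Omega\Q$, this shows that the generators $\mu$ have
the series $u-g(u)$. The generators $h(\bar\Q)$ lie one degree higher, so they have
the series $g(qu)-qu$. The generator $R$ contributes $qu$. Therefore
$\Psi=t+\Psi-g(\Psi)+g(q\Psi)$.
\end{proof}

\begin{example}
For associative, Leibniz, Zinbiel and Poisson algebras, $g(u)=u/(1+u)$. The four
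Rota-Baxter operads of weight zero thus have the same graded dimensions, which
are determined by
$$
(1-q)\Psi=t(1+\Psi)(1+q\Psi).
$$
For pre-Lie algebras the equation is $\Psi e^{-\Psi}-q\Psi e^{-q\Psi}=t$.
\end{example}

\end{document}
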